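\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\lhom}{\lambda_{\mathrm{hom}}}
\newcommand{\lopt}{\lambda_{\mathrm{opt}}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{Necessary and sufficient conditions for entropy decay\\
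in kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear kinetic Fokker-Planck equations on the torus, with a general velocity field and a general diffusion matrix, are studied. Calogero proved exponential decay of the entropy under five geometric assumptions. It is shown that one of them, a logarithmic Sobolev inequality, is necessary and sufficient by itself, as long as the velocity field satisfies an integrability condition. This condition follows from Calogero's assumptions and cannot be omitted. The decay extends to all data of finite entropy, and its optimal rate is the minimum of the spatially homogeneous entropy rate and twice the $L^2$ rate. When only the momentum marginal is known to satisfy a logarithmic Sobolev inequality, the velocity fields for which the entropy decays exponentially are characterized. As an application, the entropy of the relativistic Fokker-Planck equation decays exponentially at every temperature.
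\end{abstract}

\section{Introduction}\label{intro}

Particles in contact with a heat bath relax to equilibrium through diffusion and friction in the momentum variable. For a spatially homogeneous system the process is described by
\[
\partial_t f=\nabla_p\cdot\big(D(\nabla_pf+f\nabla_pE)\big)\:,
\]
where $D=D(p)$ is the diffusion matrix and $E=E(p)$ is the energy. If the equilibrium measure $d\mu\propto e^{-E}dp$ satisfies a logarithmic Sobolev inequality, then the relative entropy decays exponentially. The curvature condition of Bakry and Emery~\cite{BE} is one way to verify this inequality, but it has no further role in the argument. Our aim is to reach a comparable understanding of the kinetic equation
\begin{equation}\label{kinetic}
\partial_t f+v(p)\cdot\nabla_xf=\nabla_p\cdot\big(D(\nabla_pf+f\nabla_pE)\big)\:,\qquad x\in\T^N\:.
\end{equation}

For the classical model, $v(p)=p$ and $D=\mathbb I$, exponential convergence goes back to H\'erau and Nier~\cite{HN} and to Villani~\cite{hypo}. The closest predecessor of this paper is the work of Calogero~\cite{Cal}, who adapted Villani's modified entropy to~\eqref{kinetic} and proved
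\begin{equation}\label{decayI}
\D[h(t)]\leq Ce^{-\lambda t}\big(\I_{xx}[\hin]+\I_{pp}[\hin]\big)\:.
\end{equation}
Here $h$ is the density of $f$ relative to the equilibrium, $\D$ is the entropy, and $\I_{xx}$, $\I_{pp}$ are Fisher informations; see Section~\ref{setup}. His assumptions are a two-sided bound on the Bakry-Emery-Ricci tensor, the non-degeneracy of $\nabla_pv$ at every point, a logarithmic Sobolev inequality in the variables $(x,p)$, and two groups of pointwise bounds on the second and third derivatives of $v$.

The criteria of Bakry-Emery type found later~\cite{Bau,BT} also consist of pointwise inequalities. For the classical velocity field, the conditions on a confining potential were weakened in~\cite{CGMZ}, and sharp rates for linear drifts were obtained in~\cite{AE}. More recently, Lu~\cite{Lu} and Li and Lu~\cite{LL} proved entropy decay and hypercontractivity for Langevin dynamics with convex potentials, and Villani~\cite{Vil26} treated the tangent bundle of a compact manifold. These works do not cover general $v$ and $D$, for which the $L^2$ theory is more developed~\cite{DMS}.

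Our results are stated in Section~\ref{results}. They require only that $\nabla_pv$ and the drift of $v$ satisfy an integrability condition. Theorem~\ref{main1} says that~\eqref{decayI} is then \emph{equivalent} to the logarithmic Sobolev inequality in $(x,p)$. It also replaces~\eqref{decayI} by the stronger bound
\begin{equation}\label{decayD}
\D[h(t)]\leq Ce^{-\lambda t}\,\D[\hin]\:,
\end{equation}
and determines the supremum of the rates $\lambda$ for which~\eqref{decayD} holds. The bound~\eqref{decayD} can survive when the inequality in $(x,p)$ fails. Theorem~\ref{main2} gives a necessary and sufficient condition for it, assuming a logarithmic Sobolev inequality in $p$ only.

We do not differentiate any modified entropy. Over a very short time, a Fourier mode of high frequency is essentially multiplied by a phase that oscillates rapidly wherever $\nabla_pv\neq0$. This is compatible with the energy inequality only if the mode is small there. Hypercontractivity in $p$ turns this observation into smoothing in $x$, and entropy decay follows by splitting the solution according to its size. The use of hypercontractivity for the entropy of degenerate diffusions is taken from Wang~\cite{Wang}; see also~\cite{Salez}. Our iterated splitting is in the spirit of~\cite{MM}. Decay of Fourier modes for rough, uniformly elliptic diffusions is proved by a different mechanism in~\cite{LMM}.

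In Section~\ref{appl} we consider the relativistic Fokker-Planck equation. It is treated in~\cite{Cal} at low temperature, and the question whether this restriction is needed is left open there. For spatially homogeneous solutions, entropy decay at low temperature and $L^2$ decay at all temperatures are proved in~\cite{AC}; see also~\cite{Angst}. Arnold and Toshpulatov~\cite{AT} proved decay of inhomogeneous solutions in weighted $L^2$ and Sobolev norms. We obtain~\eqref{decayD} at all temperatures and for all data of finite entropy.

Our method relies on translation invariance in $x$, and so it does not apply in the presence of an external potential.

\section{Set-up}\label{setup}

We use the geometric formulation of~\cite{Cal}. Let $(\M,g)$ be a connected, complete Riemannian manifold without boundary, with $g$ of class $C^2$. Let $\mu$ be a probability measure with a positive $C^2$ density $u$ with respect to the Riemannian volume. Writing $\nabla$ for the gradient on $\M$, we set
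\[
L=\Delta_p+W\:,\qquad W=\nabla\log u\:,\qquad \E(\varphi)=\int_\M|\nabla\varphi|^2\,d\mu\:.
\]
The torus $\T^N=\R^N/(2\pi\Z)^N$ carries the normalized measure $dx$. Given $v\in C^2(\M;\R^N)$, we study
\begin{equation}\label{maineq}
\partial_th+v(p)\cdot\nabla_xh=Lh\:,\qquad (x,p)\in\T^N\times\M\:.
\end{equation}
Equation~\eqref{kinetic} corresponds to $\M=\R^N$ and $g=D^{-1}$, but the dimension of $\M$ may differ from $N$. Completeness is not listed in the main theorem of~\cite{Cal}; it follows from the growth condition on $g$ under which the Cauchy problem is solved there.

For $\xi\in\R^N$ let $v_\xi=\xi\cdot v$, and define the symmetric matrix $A=A(p)\geq0$ by $A(\xi,\xi)=|\nabla v_\xi|^2$. We write $|\nabla v|^2=\tr A$. Integrals and norms without further indication are taken with respect to $dx\,d\mu$, or to $d\mu$ for functions of $p$. For a probability density $h$ we put
\[
\D[h]=\int h\log h\:,\qquad \I_{pp}[h]=\int\frac{|\nabla h|^2}{h}\:,\qquad
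\I_{xx}[h]=\int\frac{A(\nabla_xh,\nabla_xh)}{h}\:.
\]
For a function $f$ on $\T^N\times\M$ we also use
\[
\av f(p)=\int_{\T^N}|f(x,p)|\,dx\:,\qquad \|f\|_*=\|\av f\|_2\:.
\]

Let $(p_t)$ be the diffusion generated by $L$ and $P_t$ its semigroup. Since $\M$ is complete and $\mu$ is finite, the diffusion does not explode. We denote by $\Pb_p,\Ex_p$ its law and expectation starting from $p$, and by $\Pb_\mu,\Ex_\mu$ the stationary ones. Define
\[
Y_t=\int_0^tv(p_s)\,ds\:,\qquad \Sigma_t=\int_0^tA(p_s)\,ds\:.
\]
The solution of~\eqref{maineq} with datum $\hin$ is $h(t)=S_t\hin$, where
\[
S_tf(x,p)=\Ex_p\big[f(x-Y_t,p_t)\big]\:.
\]
The Markov semigroup $S_t$ preserves $dx\,d\mu$, and $\av{S_tf}=P_t\av f$ for $f\geq0$. On Fourier modes it acts as $S_t(e^{ik\cdot x}\varphi)=e^{ik\cdot x}U_t^k\varphi$, where
\[
U_t^k\varphi(p)=\Ex_p\big[e^{-ik\cdot Y_t}\varphi(p_t)\big]\:,\qquad k\in\Z^N\:.
\]
Time reversal on $[0,t]$ preserves $\Pb_\mu$, $Y_t$ and $\Sigma_t$. Consequently, if $(X_0,p_0)$ has density $h$, then $(X_0+Y_t,p_t)$ has density $S_th$.

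\begin{Lemma}\label{basic}
(a) If $\varphi\in H^1_{\mathrm{loc}}$, then $\Ex_\mu|\varphi(p_t)-\varphi(p_0)|^2\leq2t\,\E(\varphi)$.

(b) Let $w$ be real and continuous, let $|\varphi|\leq1$, and set
\begin{equation}\label{FK}
\varphi_t(p)=\Ex_p\Big[\exp\Big(-i\int_0^tw(p_s)\,ds\Big)\varphi(p_t)\Big]\:.
\end{equation}
Then $|\varphi_t|\leq1$ and $\int_0^\infty\E(\varphi_t)\,dt\leq1/2$.
\end{Lemma}
\begin{proof}
For bounded $\varphi$ the left side in (a) equals $2(\varphi,\varphi-P_t\varphi)_{L^2}$, and the bound follows from the spectral theorem. In general one truncates $\varphi$ and uses Fatou's lemma. For bounded $w$ we have $\varphi_t=e^{t(L-iw)}\varphi$ and $\frac{d}{dt}\|\varphi_t\|_2^2=-2\E(\varphi_t)$. In general one truncates $w$ and uses the lower semicontinuity of $\E$.
\end{proof}

We say that $\mu$ satisfies a logarithmic Sobolev inequality if, for some $\alpha>0$,
\begin{equation}\label{LSIp}
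\int\varphi^2\log\varphi^2\,d\mu\leq\frac2\alpha\,\E(\varphi)\qquad\text{whenever }\|\varphi\|_2=1\:.
\end{equation}
We need the following classical facts; see~\cite[Ch.~5]{BGL}.
\begin{itemize}
\item[(F1)] (Gross) Under~\eqref{LSIp}, $P_t$ is a contraction from $L^r$ to $L^{r'}$ if $1<r\leq r'$ and $r'-1\leq e^{2\alpha t}(r-1)$. Moreover $\D[P_t\rho]\leq e^{-2\alpha t}\D[\rho]$, and $-L$ has a spectral gap of size at least $\alpha$.
\item[(F2)] (Rothaus) If~\eqref{LSIp} holds with a constant added to the right side, and there is a spectral gap, then~\eqref{LSIp} holds for some $\alpha>0$.
\item[(F3)] (H{\o}egh-Krohn and Simon, combined with (F2)) If a symmetric Markov semigroup on a probability space has a spectral gap and is bounded from $L^2$ to $L^4$ at some time, then its Dirichlet form satisfies a logarithmic Sobolev inequality.
\item[(F4)] (Herbst) Under~\eqref{LSIp}, $e^\psi\in L^1(\mu)$ for every Lipschitz function $\psi$.
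\end{itemize}

Finally, we introduce a substitute for the entropy that makes sense for signed functions:
\[
\HH[f]=\int\Theta(f)\:,\qquad\Theta(y)=|y|\log(1+|y|)\:.
\]
\begin{Lemma}\label{orlicz}
For every probability density $h$ we have $\frac12\HH[h-1]\leq\D[h]\leq2\HH[h-1]$. The functionals $\HH[S_tf]$ and $\D[S_th]$ are non-increasing in $t$. If $h=1+G+f-\int f$, then
\begin{equation}\label{split}
\D[h]\leq4\|G\|_2^2+16\,\HH[f]\:.
\end{equation}
If $f\geq0$, then
\begin{equation}\label{layers}
\HH[f]\leq2\int f+\int_1^\infty\Big(\int(f-\sigma)_+\Big)\frac{d\sigma}{\sigma}\:.
\end{equation}
\end{Lemma}
\begin{proof}
We have $\D[h]=\int\Phi(h-1)$ with $\Phi(y)=\int_0^y\log(1+r)\,dr$. For $y\geq0$, $\Theta/2\leq\Phi\leq\Theta$, because the logarithm is concave and increasing. For $-1\leq y\leq0$, both $\Phi$ and $\Theta$ lie between $y^2/2$ and $y^2$. This proves the first claim. The second is Jensen's inequality.

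The function $\Theta$ is convex and $\Theta(2y)\leq4\Theta(y)$, so $\Theta(y+z)\leq2\Theta(y)+2\Theta(z)$. Together with $\Theta(y)\leq y^2$ and $\Theta(\int f)\leq\HH[f]$, this gives~\eqref{split}. The bound~\eqref{layers} follows from $\int_1^y(y-\sigma)\,d\sigma/\sigma=y\log y-y+1$ for $y\geq1$.
\end{proof}

\section{Main results}\label{results}

The following is our only standing hypothesis on the size of the coefficients.

\begin{assumption}\label{integr}
There is $q>2$ such that $|\nabla v|\in L^q(\mu)$. Moreover $Lv\in L^1(\mu)$.
\end{assumption}

\begin{Definition}
We denote by $\lhom$ the supremum of the numbers $\lambda\geq0$ such that~\eqref{decayD} holds, with some $C=C(\lambda)$, for all probability densities $\hin$ independent of $x$. We denote by $\lambda_*$ the supremum of the numbers $\lambda\geq0$ such that $\|S_tf-\int f\|_2\leq C(\lambda)e^{-\lambda t}\|f\|_2$ for all $f\in L^2$ and $t\geq0$.
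\end{Definition}

Throughout the paper $\omega$ denotes a unit vector of $\R^N$.

\begin{Theorem}\label{main1}
Under Assumption~\ref{integr} the following statements are equivalent.
\begin{itemize}
\item[(i)] There is $\alpha>0$ such that, for all smooth positive probability densities $h$,
\begin{equation}\label{LSIxp}
\D[h]\leq\frac1{2\alpha}\big(\I_{xx}[h]+\I_{pp}[h]\big)\:.
\end{equation}
\item[(ii)] There are $C,\lambda>0$ such that~\eqref{decayI} holds for all smooth positive probability densities $\hin$.
\item[(iii)] The measure $\mu$ satisfies~\eqref{LSIp}, and there are $C,s>0$ such that
\begin{equation}\label{SB}
\Pb_\mu\big(\Sigma_1(\omega,\omega)<\eta\big)\leq C\eta^s\qquad\text{for all $\omega$ and }\eta\in(0,1]\:.
\end{equation}
\end{itemize}
If they hold, then
\[
\lopt:=\min(\lhom,2\lambda_*)>0\:.
\]
For every $\lambda<\lopt$ there is $C$ such that~\eqref{decayD} holds for all probability densities of finite entropy. There is no such $C$ when $\lambda>\lopt$.
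\end{Theorem}

\begin{Remark}
Statement (i) is Assumption~3 of~\cite{Cal}. In Appendix~\ref{appA} we check that the hypotheses of~\cite{Cal} imply Assumption~\ref{integr}, so Theorem~\ref{main1} contains the main theorem of that paper. In Appendix~\ref{appB} we show that (i) does not imply (ii) without Assumption~\ref{integr}, even for smooth $v$ with bounded gradient. The proof of Theorem~\ref{main1} uses no compactness argument. It provides a pair $(C,\lambda)$ in~\eqref{decayD} computable from $N$, $\alpha$, $q$, $\|\nabla v\|_q$ and $\|Lv\|_1$.
\end{Remark}

\begin{Remark}
By Jensen's inequality, $\Ex_\mu\Sigma_1(\omega,\omega)^{-s}\leq\int A(\omega,\omega)^{-s}d\mu$. Hence~\eqref{SB} holds as soon as
\begin{equation}\label{negmom}
\sup_\omega\int_\M|\nabla v_\omega|^{-2s}\,d\mu<\infty\qquad\text{for some }s>0\:.
\end{equation}
This allows $v$ to have critical points, and it allows $\dim\M<N$.
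\end{Remark}

\begin{Remark}
Consider the classical model $v(p)=\kappa p$, $\kappa\neq0$, with $\mu$ the standard Gaussian on $\R^N$. Given $p_0$ and $p_t$, the vector $Y_t$ is Gaussian with mean $\kappa\tanh(t/2)(p_0+p_t)$ and covariance $2\kappa^2(t-2\tanh(t/2))\mathbb I$. Thus $\|U_t^k\|_{2\to2}=\exp(-\kappa^2|k|^2(t-2\tanh(t/2)))$, and we recover the familiar value $\lambda_*=\min(1,\kappa^2)$. Since $\lhom\geq2$, we find $\lopt=2\min(1,\kappa^2)$.
\end{Remark}

Condition~\eqref{SB} asks that nearly every trajectory feel a variation of the velocity. For~\eqref{decayD} it is enough, and necessary, that a fixed fraction of the trajectories do so, from nearly every starting point.

\begin{Theorem}\label{main2}
Let Assumption~\ref{integr} and~\eqref{LSIp} hold. Then~\eqref{decayD} holds, for some $C,\lambda>0$ and all probability densities of finite entropy, if and only if there are $T_0,\varepsilon_0,s,C>0$ such that
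\begin{equation}\label{GC}
\mu\Big\{p:\ \Pb_p\big(\Sigma_{T_0}(\omega,\omega)\geq\eta\big)<\varepsilon_0\Big\}\leq C\eta^s
\qquad\text{for all $\omega$ and }\eta\in(0,1]\:.
\end{equation}
\end{Theorem}

\begin{Remark}
If $\M$ is compact, the positivity of the heat kernel shows that~\eqref{GC} holds exactly when no $v_\omega$ is constant. On the other hand,~\eqref{SB} fails whenever some $v_\omega$ is constant on an open set. For the Ornstein-Uhlenbeck process,~\eqref{GC} fails if $v$ is constant outside a compact set.
\end{Remark}

\begin{Remark}
If the Bakry-Emery-Ricci tensor is bounded below by $-Kg$, for any $K\geq0$, then~\eqref{LSIp} is itself necessary for~\eqref{decayD}. Indeed $\I_{pp}[P_t\rho]\leq e^{2Kt}\I_{pp}[\rho]$ in this case~\cite{BGL}, and for large $T$ the bound~\eqref{decayD} gives
\[
\tfrac12\D[\rho]\leq\D[\rho]-\D[P_T\rho]=\int_0^T\I_{pp}[P_t\rho]\,dt\leq C\,\I_{pp}[\rho]\:.
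\]
We have no characterization of~\eqref{decayD} when neither~\eqref{LSIp} nor such a lower bound is available. We also make no claim about the endpoint $\lambda=\lopt$ in Theorem~\ref{main1}.
\end{Remark}

\section{Application to the relativistic Fokker-Planck equation}\label{appl}

Let $p\in\R^N$ and $\gamma=\sqrt{1+|p|^2}$. The relativistic model is~\eqref{kinetic} with
\begin{equation}\label{rel}
v=\frac p\gamma\:,\qquad D=\frac{\mathbb I+p\otimes p}{\gamma}\:,\qquad E=\theta\gamma\:,
\end{equation}
where $\theta>0$ is the inverse temperature. The equilibrium is the J\"uttner measure $d\mu=J\,dp$, $J=Z^{-1}e^{-\theta\gamma}$. In this section $\partial$ denotes the Euclidean gradient, so that $|\nabla\varphi|^2=D\partial\varphi\cdot\partial\varphi$ and $L\varphi=J^{-1}\partial\cdot(JD\partial\varphi)$.

The metric is complete, because $\sqrt\gamma$ is proper and $|\nabla\sqrt\gamma|\leq1/2$. The Jacobian matrix of $v$ is $\gamma^{-2}D^{-1}$. Therefore
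\[
A=\frac1{\gamma^3}\Big(\mathbb I-\frac{p\otimes p}{\gamma^2}\Big)\:,\qquad
\gamma^{-5}\,\mathbb I\leq A\leq\mathbb I\:,\qquad
Lv=-\frac{2p}{\gamma^4}-\frac{\theta p}{\gamma^3}\:.
\]
Assumption~\ref{integr} and~\eqref{negmom} thus hold for all $\theta>0$.

It remains to prove~\eqref{LSIp}. We combine a Lyapunov function with a Sobolev inequality, following a standard scheme~\cite{CGWW}. Let $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$. Since $L\gamma=N-\theta|p|^2/\gamma$ and $|\nabla\gamma|^2=|p|^2/\gamma$,
\[
\theta\int\frac{|p|^2}\gamma\varphi^2\,d\mu-N=2\int\varphi\,g(\nabla\varphi,\nabla\gamma)\,d\mu
\leq\frac\theta2\int\frac{|p|^2}\gamma\varphi^2\,d\mu+\frac2\theta\,\E(\varphi)\:.
\]
As $\gamma\leq1+|p|^2/\gamma$, it follows that
\begin{equation}\label{lyap}
\int\gamma\,\varphi^2\,d\mu\leq C\big(1+\E(\varphi)\big)\:.
\end{equation}
By~\eqref{lyap} and Rellich's theorem, $H^1(\mu)$ embeds compactly in $L^2(\mu)$. So $-L$ has a spectral gap, as was already known from~\cite{AC,Angst}.

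Now put $f=\varphi\sqrt J$ and $F=f/\sqrt\gamma$. We have $D\geq\gamma^{-1}\mathbb I$, and $\partial\log(J/\gamma)$ is bounded. Hence $\|F\|^2_{H^1(\R^N)}\leq C(1+\E(\varphi))$. Fix $r>2$ such that $H^1(\R^N)\subset L^r(\R^N)$. Jensen's inequality for the probability measure $f^2dp$ gives
\[
\int f^2\log\big(|f|^{r-2}\gamma^{-r/2}\big)\,dp\leq\log\int|F|^r\,dp\leq C\big(1+\E(\varphi)\big)\:.
\]
Using~\eqref{lyap} we deduce first that $\int f^2\log f^2\,dp\leq C(1+\E(\varphi))$, and then that
\[
\int\varphi^2\log\varphi^2\,d\mu=\int f^2\log f^2\,dp+\theta\int\gamma\,\varphi^2\,d\mu+\log Z\leq C\big(1+\E(\varphi)\big)\:.
\]
By density and (F2),~\eqref{LSIp} holds. Statement (iii) of Theorem~\ref{main1} is therefore satisfied. Together with the Csisz\'ar-Kullback inequality, this proves the following.

\begin{Theorem}\label{relthm}
Let $N\geq1$ and $\theta>0$. The relativistic model~\eqref{rel} satisfies~\eqref{LSIxp}, and $\lopt>0$. For every $\lambda<\lopt$ there is $C$ such that every non-negative solution of unit mass and finite initial entropy obeys
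\[
\tfrac12\|f(t)-J\|^2_{L^1(dx\,dp)}\leq\D[f(t)/J]\leq Ce^{-\lambda t}\,\D[f_{\mathrm{in}}/J]\:.
\]
\end{Theorem}

\begin{Remark}
In the arXiv version of~\cite{Cal}, the inequality~\eqref{LSIxp} at low temperature is derived from a positive lower bound on a Bakry-Emery-Ricci tensor of $\T^N\times\M$. We do not use this criterion. In fact it cannot be met: the bound would lift to the complete manifold $\R^N\times\M$, and would force $dx\,d\mu$ to have finite mass there~\cite{Morgan}. The argument above supplies the inequality in that regime too.
\end{Remark}

\section{Proof of the main results}\label{proof}

Constants denoted by $C$ may change from line to line. They may depend on the model and on parameters that have been fixed, but never on $\omega$, $\eta$, the frequency, or the functions being estimated.

\subsection{High frequencies}

This subsection uses only Assumption~\ref{integr}. We set $\delta=\frac1{10}(1-2/q)$.

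\begin{Lemma}\label{key}
Let $n\geq1$, let $b\in L^1(\mu)$ be real and continuous, and let $|\varphi|\leq1$. Define $\varphi_t$ by~\eqref{FK} with $w=nv_\omega+b$. Then, for every $T>0$,
\[
\int_0^T\!\!\int|\varphi_t|^2|\nabla v_\omega|^2\,d\mu\,dt\leq C_T\,(1+\|b\|_1)\,n^{-2\delta}\:.
\]
\end{Lemma}
\begin{proof}
Put $\tau=n^{-4/5}$, $\kappa=n\tau=n^{1/5}$ and $e_t=\E(\varphi_t)^{1/2}$. Fix $t$ such that $e_t$ and $e_{t+\tau}$ are finite. By the Markov property,
\begin{align*}
\big|\varphi_{t+\tau}(p)-e^{-i\kappa v_\omega(p)}\varphi_t(p)\big|
\leq{}&\Ex_p|\varphi_t(p_\tau)-\varphi_t(p_0)|\\
&+\Ex_p\int_0^\tau\big(n|v_\omega(p_s)-v_\omega(p_0)|+|b(p_s)|\big)\,ds\:.
\end{align*}
Consider the function
\[
\psi=e^{i\kappa v_\omega}\varphi_{t+\tau}\overline{\varphi_t}-|\varphi_t|^2\:.
\]
It satisfies $|\psi|\leq2$, and $|\psi|$ is bounded by the left side of the previous inequality. Lemma~\ref{basic}(a) therefore gives
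\begin{equation}\label{psismall}
\|\psi\|_1\leq C\big(\tau^{1/2}e_t+n\tau^{3/2}+\tau\|b\|_1\big)\leq Cn^{-1/5}\big(1+\|b\|_1+e_t\big)\:.
\end{equation}
On the other hand,
\[
\nabla\psi=i\kappa\big(|\varphi_t|^2+\psi\big)\nabla v_\omega+V\:,\qquad
|V|\leq|\nabla\varphi_{t+\tau}|+3|\nabla\varphi_t|\:.
\]
We insert this in the identity $\int g(\nabla\psi,\nabla v_\omega)\,d\mu=-\int\psi\,Lv_\omega\,d\mu$. The identity is justified by cut-off functions with small gradient, since $\M$ is complete, $\psi$ is bounded, $\nabla\psi,\nabla v_\omega\in L^2$ and $Lv_\omega\in L^1$. After division by $\kappa$ we get
\[
\int|\varphi_t|^2|\nabla v_\omega|^2\leq\int|\psi||\nabla v_\omega|^2
+\frac1\kappa\Big(2\|Lv_\omega\|_1+(e_{t+\tau}+3e_t)\|\nabla v_\omega\|_2\Big)\:.
\]
By H\"older's inequality, the first term on the right is at most $2\|\psi\|_1^{1-2/q}\|\nabla v_\omega\|_q^2$. In view of~\eqref{psismall}, the right side is at most $Cn^{-2\delta}(1+\|b\|_1+e_t+e_{t+\tau})$. We integrate in $t$ and use Lemma~\ref{basic}(b).
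\end{proof}

\begin{Proposition}\label{comparison}
Let $T,m>0$, $k\in\Z^N\setminus\{0\}$ and $\omega=k/|k|$, and let $B$ be a real symmetric matrix. For $|\varphi|\leq1$, the function
\[
p\mapsto\Ex_p\Big[e^{-ik\cdot Y_T-i\tr(B\Sigma_T)}\big(1-e^{-m\Sigma_T(\omega,\omega)}\big)\varphi(p_T)\Big]
\]
has $L^1(\mu)$ norm at most $C_T\,m\,(1+|B|)\,|k|^{-\delta}$.
\end{Proposition}
\begin{proof}
Let $\varphi_t$ be as in Lemma~\ref{key}, with $n=|k|$ and $b=\tr(BA)$, so that $\|b\|_1\leq C|B|$. Write
\[
1-e^{-m\Sigma_T(\omega,\omega)}=m\int_0^T|\nabla v_\omega(p_s)|^2e^{-m\Sigma_s(\omega,\omega)}\,ds\:.
\]
By the Markov property at time $s$, the function in the statement is bounded in modulus by $m\int_0^TP_s(|\nabla v_\omega|^2|\varphi_{T-s}|)\,ds$. The integral of this bound is $m\int_0^T\!\int|\nabla v_\omega|^2|\varphi_t|\,d\mu\,dt$. The Cauchy-Schwarz inequality and Lemma~\ref{key} conclude the proof.
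\end{proof}

\subsection{From Fourier modes to $L^2$ estimates}

Assume~\eqref{LSIp} and put $T_*=\max(1,\alpha^{-1}\log2)$.

\begin{Lemma}\label{modes}
Let $T\geq T_*$.
\begin{itemize}
\item[(a)] If a linear operator $U$ satisfies $|U\varphi|\leq P_T|\varphi|$ for all $\varphi$, then $\|U\|_{2\to2}\leq\|U\|_{\infty\to1}^{1/4}$.
\item[(b)] Let $K$ be a positivity preserving integral operator with $K(e^{ik\cdot x}\varphi)=e^{ik\cdot x}K^k\varphi$, and let $C_0^2=\sum_k\|K^k\|_{2\to2}^2$. Then
\[
\|Kf\|_2\leq C_0\|f\|_*\:,\qquad\big\|\sup\nolimits_x|Kf|\big\|_2\leq C_0\|f\|_2\:.
\]
\item[(c)] If $\|U_T^k\|_{2\to2}\leq1/2$ for all sufficiently large $|k|$, then $\lambda_*>0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) By (F1), $\|U\|_{3/2\to3}\leq1$. Apply the Riesz-Thorin theorem, with weight $1/4$ on the pair $(\infty,1)$.

(b) Let $f_k(p)$ be the Fourier coefficients of $f\in L^2$. The first bound follows from Parseval's identity and $|f_k|\leq\av f$. It extends to all $f$ with $\|f\|_*<\infty$ by monotone convergence and $|Kf|\leq K|f|$. The second follows from $|Kf|\leq\sum_k|K^kf_k|$ and the Cauchy-Schwarz inequality.

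(c) We adapt a familiar inequality for characteristic functions. Choose an integer $j$ such that the hypothesis holds for $|k|\geq j$. For $\|\varphi\|_2=\|\psi\|_2=1$ we have
\[
\Ex_\mu\big|\psi(p_0)-e^{-ik\cdot Y_T}\varphi(p_T)\big|^2=2-2\operatorname{Re}(\psi,U_T^k\varphi)_{L^2}\:.
\]
The map $z\mapsto z^j/|z|^{j-1}$ is $j$-Lipschitz on $\mathbb C$ and preserves the modulus. Applying it to both terms inside the expectation, we obtain
\[
1-\|U_T^{jk}\|_{2\to2}\leq j^2\big(1-\|U_T^k\|_{2\to2}\big)\:.
\]
So $\|U_T^k\|_{2\to2}\leq1-1/(2j^2)$ for all $k\neq0$. The mode $k=0$ is controlled by the spectral gap of $L$.
\end{proof}

\subsection{The logarithmic Sobolev inequality in $(x,p)$}

\begin{Proposition}\label{equiv}
Statement (iii) of Theorem~\ref{main1} implies (i), even without Assumption~\ref{integr}. If $|\nabla v|\in L^2(\mu)$, then (i) implies (iii).
\end{Proposition}
\begin{proof}
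For $\xi\in\R^N$, let $\Lambda(\xi)$ be the bottom of the spectrum of $-L+A(\xi,\xi)$. The semigroup of this operator is
\[
\widetilde U_t^\xi\varphi(p)=\Ex_p\big[e^{-\Sigma_t(\xi,\xi)}\varphi(p_t)\big]\:,\qquad
\|\widetilde U_t^\xi\|_{2\to2}=e^{-t\Lambda(\xi)}\:.
\]

Assume (iii). For $T\geq1$ and $m\geq1$,
\begin{equation}\label{laplace}
\Ex_\mu e^{-m\Sigma_T(\omega,\omega)}\leq\Pb_\mu\big(\Sigma_1(\omega,\omega)<m^{-1/2}\big)+e^{-\sqrt m}\leq Cm^{-s/2}\:.
\end{equation}
By Lemma~\ref{modes}(a), $\Lambda(k)\geq c\log|k|-C$ for some $c>0$. Since $\Lambda(jk)\leq j^2\Lambda(k)$ for $j\geq1$, we also have $\inf_{k\in\Z^N\setminus\{0\}}\Lambda(k)>0$.

The operators $\widetilde U_t^k$ are the Fourier modes of a symmetric Markov semigroup $\widetilde S_t$ on $\T^N\times\M$: given the path $(p_s)$, the variable $x$ is shifted by a centered Gaussian with covariance $2\Sigma_t$. Its Dirichlet form is $\int(|\nabla f|^2+A(\nabla_xf,\nabla_xf))$, and we have just seen that it has a spectral gap. For large $t$, Lemma~\ref{modes}(b) gives $\|\sup_x|\widetilde S_tf|\|_2\leq C\|f\|_2$. Moreover $|\widetilde S_tf|\leq P_t(\sup_x|f|)$. By (F1), $\widetilde S_{2t}$ is bounded from $L^2$ to $L^4$ for large $t$. Now (F3) gives (i).

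Assume (i). Functions independent of $x$ give~\eqref{LSIp}. For each integer $j\geq1$ choose a smooth bump function $\psi$ on the circle with
\[
\int\psi^2=1\:,\qquad\int\psi^2\log\psi^2\geq\log j-C\:,\qquad\int\psi'^2\leq C_1j^2\:.
\]
Let $k\in\Z^N\setminus\{0\}$ and $\varphi\in C_c^\infty(\M)$ with $\|\varphi\|_2=1$. We apply~\eqref{LSIxp} to $h=(\varphi(p)^2\psi(k\cdot x)^2+\varepsilon)/(1+\varepsilon)$ and let $\varepsilon\to0$. The result is
\[
\E(\varphi)+C_1j^2\int A(k,k)\varphi^2\,d\mu\geq\frac\alpha2(\log j-C)\:.
\]
This is a lower bound for $\Lambda(\sqrt{C_1}\,jk)$. It implies $\Ex_\mu\exp(-C_1j^2\Sigma_1(k,k))\leq Cj^{-\alpha/2}$, and hence, uniformly in $k\neq0$,
\begin{equation}\label{lattice}
\Pb_\mu\big(\Sigma_1(k,k)\leq j^{-2}\big)\leq Cj^{-\alpha/2}\:.
\end{equation}
Let $j^2>\sqrt N$. Given $\omega$, Dirichlet's approximation theorem provides an integer $1\leq l\leq j^{2N}$ and $k\in\Z^N$ with $|k-l\omega|\leq\sqrt Nj^{-2}<1$. In particular $k\neq0$, and
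\[
\Sigma_1(k,k)\leq2j^{4N}\Sigma_1(\omega,\omega)+2Nj^{-4}\tr\Sigma_1\:.
\]
By Markov's inequality, $\Pb_\mu(\tr\Sigma_1>j^2/(4N))\leq Cj^{-2}$. Together with~\eqref{lattice}, this gives
\[
\Pb_\mu\big(\Sigma_1(\omega,\omega)\leq\tfrac14j^{-4N-2}\big)\leq Cj^{-\alpha/2}+Cj^{-2}\:,
\]
and~\eqref{SB} follows.
\end{proof}

\subsection{The optimal rate and the proof of Theorem~\ref{main1}}

Setting $t=0$ shows that (ii) implies (i). Conversely, (i) and~\eqref{decayD} imply (ii). By Proposition~\ref{equiv}, it remains to prove the assertions on $\lopt$ under hypothesis (iii).

If~\eqref{decayD} holds with rate $\lambda$, then $\lambda\leq\lhom$ by definition. Take $\hin=1+\varepsilon f$, with $f$ bounded and of mean zero, and let $\varepsilon\to0$. We get $\|S_tf\|_2^2\leq Ce^{-\lambda t}\|f\|_2^2$, so $\lambda\leq2\lambda_*$. The rest of the proof has three steps.

\subsubsection*{Step 1: Smoothing.}
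Apply Proposition~\ref{comparison} with $B=0$ and $m=|k|^{\delta/2}$. With~\eqref{laplace} it gives
\[
\|U_{T_*}^k\|_{\infty\to1}\leq C|k|^{-s\delta/4}+C|k|^{-\delta/2}\:.
\]
By Lemma~\ref{modes}(a), $\|U_{T_*}^k\|_{2\to2}$ decays like a negative power of $|k|$. Lemma~\ref{modes}(c) gives $\lambda_*>0$, while $\lhom\geq2\alpha$ by (F1). Thus $\lopt>0$. If $T$ is a large enough multiple of $T_*$, Lemma~\ref{modes}(b) applies to $K=S_T$ with $C_0<\infty$:
\begin{equation}\label{smooth}
\|Kf\|_2\leq C_0\|f\|_*\:.
\end{equation}

We claim that, for $f\geq0$,
\begin{equation}\label{LlogL}
\HH[Kf]\leq C\int\av f\big(1+\log_+\av f\big)\,d\mu\:.
\end{equation}
For $\sigma\geq1$, split $f=f'+f''$ with $f'=f\one_{\{\av f\leq\sqrt\sigma\}}$. Then $(Kf-\sigma)_+\leq(Kf')^2/\sigma+Kf''$. By~\eqref{smooth},
\[
\int(Kf-\sigma)_+\leq C_0^2\sigma^{-1/2}\int\av f+\int\av f\one_{\{\av f>\sqrt\sigma\}}\:.
\]
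Inserting this in~\eqref{layers} proves~\eqref{LlogL}.

\subsubsection*{Step 2: Decomposition of the solution.}
Let $\lambda<\lambda'<\lopt$ with $\lambda'>0$, and put $z=e^{-\lambda'T/2}$. Let $h$ be a probability density of finite entropy and $\rho_j=P_{jT}\av h$. By~\eqref{smooth}, the definitions of $\lambda_*$ and $\lhom$, and the inequality $\D[\av h]\leq\D[h]$,
\begin{equation}\label{tworates}
\Big\|K^jf-\int f\Big\|_2\leq Cz^j\|f\|_*\quad(j\geq1)\:,\qquad\D[\rho_j]\leq Cz^{2j}\D[h]\quad(j\geq0)\:.
\end{equation}
For $f\geq0$ write $f^\flat=f\one_{\{\av f\leq2\}}$ and $f^\sharp=f-f^\flat$. Define
\[
r_0=h^\flat-1\:,\qquad b_0=h^\sharp\:,\qquad r_j=(Kb_{j-1})^\flat\:,\qquad b_j=(Kb_{j-1})^\sharp\:.
\]
By induction on $n\geq1$,
\begin{equation}\label{duhamel}
K^nh-1=\sum_{j=0}^{n-1}K^{n-j}r_j+Kb_{n-1}\:.
\end{equation}
Also $0\leq b_j\leq K^jh$, and $\av{b_j}$ is either zero or larger than $2$. Hence $\av{b_j}\leq\rho_j\one_{\{\rho_j>2\}}$. Since $y(1+\log y)\leq C(y\log y-y+1)$ for $y>2$,
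\begin{equation}\label{bad}
\int\av{b_j}\big(1+\log_+\av{b_j}\big)\,d\mu\leq C\D[\rho_j]\leq Cz^{2j}\D[h]\:.
\end{equation}
Next we show that
\begin{equation}\label{good}
\|r_j\|_*^2\leq Cz^{2j}\D[h]\:.
\end{equation}
For $j\geq1$ this follows from~\eqref{bad}, because $\|r_j\|_*^2\leq2\int r_j\leq2\int b_{j-1}$. Let $j=0$. On the set $\{\av h>2\}$, whose measure is at most $C\D[h]$, we have $\av{r_0}=1$. On its complement, the Cauchy-Schwarz inequality and $y^2/(1+|y|)\leq\Theta(y)$ give
\[
\av{r_0}^2=\av{h-1}^2\leq\int_{\T^N}(1+|h-1|)\,dx\int_{\T^N}\Theta(h-1)\,dx\leq4\int_{\T^N}\Theta(h-1)\,dx\:.
\]
Lemma~\ref{orlicz} completes the proof of~\eqref{good}.

\subsubsection*{Step 3: Conclusion.}
The right side of~\eqref{duhamel} has mean zero. So we may subtract from each term its mean and write
\[
K^nh=1+G+Kb_{n-1}-\int Kb_{n-1}\:,\qquad G=\sum_{j=0}^{n-1}\Big(K^{n-j}r_j-\int r_j\Big)\:.
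\]
By~\eqref{tworates} and~\eqref{good}, $\|G\|_2^2\leq Cn^2z^{2n}\D[h]$. By~\eqref{LlogL} and~\eqref{bad}, $\HH[Kb_{n-1}]\leq Cz^{2n}\D[h]$. Hence~\eqref{split} yields
\[
\D[S_{nT}h]\leq Cn^2e^{-\lambda'nT}\D[h]\:.
\]
Since the entropy is non-increasing and $\lambda<\lambda'$, this proves~\eqref{decayD}.\qed

\subsection{Proof of Theorem~\ref{main2}: sufficiency}

Assume~\eqref{GC}. We first upgrade it to a bound that holds in all directions at once and with probability close to one. Let $\mathcal K_\eta$ be the set of symmetric matrices with all eigenvalues in $[\eta,\eta^{-1}]$.

\begin{Lemma}\label{matrix}
For every $\varepsilon>0$ there are $T\geq T_*$ and $C$ with the following property. For each $\eta\in(0,1]$ there is a function $0\leq e_\eta\leq1$ on $\M$ such that
\[
\Pb_p(\Sigma_T\notin\mathcal K_\eta)\leq\varepsilon+e_\eta(p)\:,\qquad\int e_\eta\,d\mu\leq C\eta^{1/(2N)}\:.
\]
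\end{Lemma}
\begin{proof}
Let $B_{\omega,\eta}$ be the set in~\eqref{GC}, and put $\varepsilon'=\varepsilon/(3N)$. Choose an integer $l$ with $(1-\varepsilon_0)^l\leq\varepsilon'$ and a number $r\geq\max(2,2N/s)$. By (F1) there is $t_0\geq T_*$ such that $P_{t_0}$ is a contraction from $L^2$ to $L^r$. With $T_1=t_0+lT_0$, the Markov property gives
\[
\Pb_p\big(\Sigma_{T_1}(\omega,\omega)<\eta\big)\leq(1-\varepsilon_0)^l+\sum_{j=0}^{l-1}P_{t_0+jT_0}\one_{B_{\omega,\eta}}(p)\:.
\]
The sum has $L^r$ norm at most $C\eta^{s/2}$. It thus exceeds $\varepsilon'$ only on a set of measure at most $C\eta^N$. We discard these sets for all $\omega$ in an $(\eta/2)$-net of the sphere with at most $C\eta^{1-N}$ points. We also discard the set where $\Pb_p(\tr\Sigma_{T_1}>\eta^{-1})>\varepsilon'$, which has measure at most $C\eta$ by Markov's inequality. The union $B_\eta$ of the discarded sets satisfies $\mu(B_\eta)\leq C\eta$.

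If $\tr\Sigma\leq\eta^{-1}$, the map $\omega\mapsto\Sigma(\omega,\omega)^{1/2}$ is $\eta^{-1/2}$-Lipschitz. Comparing with the nearest point of the net, we obtain, for all $p\notin B_\eta$ and \emph{all} $\omega$,
\begin{equation}\label{alldir}
\Pb_p\big(\Sigma_{T_1}(\omega,\omega)\geq\eta/4\:,\ \tr\Sigma_{T_1}\leq\eta^{-1}\big)\geq1-3\varepsilon'\:.
\end{equation}

Let $T=NT_1$ and $\Sigma^{(j)}=\Sigma_{jT_1}-\Sigma_{(j-1)T_1}$ for $1\leq j\leq N$. Recursively, choose a unit vector $\omega_j$ orthogonal to $y_1,\dots,y_{j-1}$ and depending measurably on them, and set
\[
y_j=\Sigma^{(j)}\omega_j\big/\Sigma^{(j)}(\omega_j,\omega_j)^{1/2}\:,
\]
with $y_j=0$ if the denominator vanishes. By the Cauchy-Schwarz inequality, $y_j\otimes y_j\leq\Sigma^{(j)}$. The distance of $y_j$ from the span of $y_1,\dots,y_{j-1}$ is at least $y_j\cdot\omega_j$. Therefore
\[
\det\Sigma_T\geq\det(y_1,\dots,y_N)^2\geq\prod_{j=1}^N\Sigma^{(j)}(\omega_j,\omega_j)\:.
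\]
The vector $\omega_j$ is known at time $(j-1)T_1$, so we may apply~\eqref{alldir} on each of the $N$ time intervals. Outside an event of $\Pb_p$-probability at most $\varepsilon+\sum_{j=0}^{N-1}P_{jT_1}\one_{B_\eta}(p)$, we get $\det\Sigma_T\geq(\eta/4)^N$ and $\tr\Sigma_T\leq N/\eta$. For small $\eta$ these two bounds imply $\Sigma_T\in\mathcal K_{\eta^{2N}}$. The last sum has integral at most $C\eta$. We truncate it at $1$ and rename $\eta^{2N}$ as $\eta$. For $\eta$ not small we take $e_\eta=1$.
\end{proof}

\subsubsection*{Step 1: Most of the evolution is smoothing.}
Fix an integer $n>4N/\delta$, put $\varepsilon=1/(768n)$, and take $T$ from Lemma~\ref{matrix}. On the space of symmetric matrices, mollify at scale $\eta/4$ the indicator function of the $(\eta/4)$-neighborhood of $\mathcal K_\eta$. This gives a function $0\leq F\leq1$ which equals $1$ on $\mathcal K_\eta$ and vanishes unless $\Sigma\geq(\eta/2)\mathbb I$. It satisfies
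\[
F(\Sigma)=\int e^{-i\tr(B\Sigma)}\widehat F(B)\,dB\:,\qquad\int(1+|B|)|\widehat F(B)|\,dB\leq C\eta^{-\beta}\:,
\]
with $\beta=N(N+1)+1$. Define
\[
Q_\eta f(x,p)=\Ex_p\big[F(\Sigma_T)f(x-Y_T,p_T)\big]\:,
\]
so that $0\leq Q_\eta f\leq S_Tf$ for $f\geq0$. Let $Q_\eta^k$ be its Fourier modes. For $k\neq0$ and $\omega=k/|k|$, we insert $1=e^{-m\Sigma_T(\omega,\omega)}+(1-e^{-m\Sigma_T(\omega,\omega)})$ in the expectation. For the first term we use the support of $F$. For the second we use its Fourier representation and Proposition~\ref{comparison}. With $m=|k|^{\delta/2}$ we find
\begin{equation}\label{Qk}
\|Q_\eta^k\|_{\infty\to1}\leq e^{-m\eta/2}+Cm\,\eta^{-\beta}|k|^{-\delta}\leq C\eta^{-\beta}|k|^{-\delta/2}\:.
\end{equation}
By Lemma~\ref{modes}(a),(b) and the choice of $n$,
\begin{equation}\label{Qsmooth}
\|Q_\eta^nf\|_2\leq C\eta^{-n\beta/4}\|f\|_*\:,
\end{equation}
where from now on $Q_\eta^n$ means the $n$-th power of $Q_\eta$. For $f\geq0$, time reversal and Lemma~\ref{matrix} give
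\[
\int(S_T-Q_\eta)f=\int\Ex_p\big[1-F(\Sigma_T)\big]\av f(p)\,d\mu\leq\varepsilon\int f+C\eta^{1/(4N)}\|f\|_*\:.
\]
The operator $Q_\eta$ increases neither $\int f$ nor $\|f\|_*$. A telescoping sum thus yields
\begin{equation}\label{Qloss}
\int(S_{nT}-Q_\eta^n)f\leq n\varepsilon\int f+C\eta^{1/(4N)}\|f\|_*\:.
\end{equation}
Finally,~\eqref{Qk} and Lemma~\ref{matrix} show that
\[
\|U_T^k\|_{\infty\to1}\leq\varepsilon+C\eta^{1/(2N)}+C\eta^{-\beta}|k|^{-\delta/2}\:.
\]
If we fix $\eta$ small, this is less than $1/16$ for all large $|k|$. By Lemma~\ref{modes}(a),(c), $\lambda_*>0$.

\subsubsection*{Step 2: Large values.}
Put $a=384$, $\kappa=1/(2n\beta)$ and $c=\kappa/(8N)\leq1/8$, and let $\vartheta=c/a$. By (F1) there is $t_1$ such that $P_{t_1}$ is a contraction from $L^{1+\vartheta}$ to $L^2$. Put $t_2=t_1+nT$.

Let $h$ be a probability density of finite entropy, let $\ell\geq e^2$, and set $f=h\one_{\{h>\ell\}}$. We may suppose that $M=\int f>0$; note that $M\leq1$. For $\sigma\geq1$ write $f=f_1+f_2+f_3$, where
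\[
f_1=f\one_{\{f\leq\sigma/2\}}\:,\qquad f_2=f\one_{\{\sigma/2<f\leq\sigma^a\}}\:,\qquad f_3=f\one_{\{f>\sigma^a\}}\:.
\]
Let $\zeta=\sigma/M\geq1$, $\eta=\zeta^{-\kappa}$ and $\tilde f=S_{t_1}f_2$. Then
\[
\|\tilde f\|_*\leq\|f_2\|_{1+\vartheta}\leq(\sigma^{a\vartheta}M)^{1/(1+\vartheta)}\leq\sigma^cM^{1-\vartheta}\leq M\zeta^c\:.
\]
Since $S_{t_2}f_1\leq\sigma/2$,
\[
(S_{t_2}f-\sigma)_+\leq\frac{(Q_\eta^n\tilde f)^2}{\sigma}+(S_{nT}-Q_\eta^n)\tilde f+S_{t_2}f_3\:.
\]
By~\eqref{Qsmooth}, the first term on the right has integral at most $CM\zeta^{1/4+2c-1}\leq CM\zeta^{-1/2}$. By~\eqref{Qloss}, the second has integral at most $n\varepsilon\int f_2+CM\zeta^{-c}$. As $\zeta\geq\sigma$, we arrive at
\[
\int(S_{t_2}f-\sigma)_+\leq CM\sigma^{-c}+n\varepsilon\int f_2+\int f_3\:.
\]
We insert this in~\eqref{layers} and use $M\log\ell\leq\int f\log f$. With a constant $C_2$ independent of $\ell$ and $h$,
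\[
\HH[S_{t_2}f]\leq\Big(\frac{C_2}{\log\ell}+2n\varepsilon+\frac1a\Big)\int f\log f\:.
\]
For $y\geq e^2$ we have $y\log y\leq2(y\log y-y+1)$, so $\int f\log f\leq2\D[h]$. Fix $\ell$ so large that the bracket is at most $1/128$. Then $\HH[S_tf]\leq\D[h]/64$ for all $t\geq t_2$.

\subsubsection*{Step 3: Conclusion.}
The function $f_0=h\one_{\{h\leq\ell\}}-1$ satisfies $|f_0|\leq\min(\ell,|h-1|)$. Hence $\|f_0\|_2^2\leq C\D[h]$ by Lemma~\ref{orlicz}. Since $h=1+f_0+f$ and $\int f_0=-\int f$, the bound~\eqref{split} gives, for $t\geq t_2$,
\[
\D[S_th]\leq4\Big\|S_tf_0-\int f_0\Big\|_2^2+\frac14\D[h]\:.
\]
Because $\lambda_*>0$, there is a time $t$, independent of $h$, at which $\D[S_th]\leq\D[h]/2$. Iteration proves~\eqref{decayD}.\qed

\subsection{Proof of Theorem~\ref{main2}: necessity}

Assume~\eqref{decayD}, and fix $T$ such that $\D[S_Th]\leq\D[h]/16$ for all $h$. Let $s=1/(16N)$ and
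\[
B=\big\{p:\ \Pb_p(\Sigma_T(\omega,\omega)\geq\eta)<1/4\big\}\:.
\]
We show that $\mu(B)<\eta^s$ for all $\eta$ below a threshold independent of $\omega$. This implies~\eqref{GC}. Suppose on the contrary that $\mu(B)\geq\eta^s$.

We first check that the velocity $v_\omega$ hardly changes when $\Sigma_T(\omega,\omega)$ is small. For this we use the forward-backward decomposition of Lyons and Zheng~\cite{LZ}. Under $\Pb_\mu$, the process
\[
M_t=v_\omega(p_t)-v_\omega(p_0)-\int_0^tLv_\omega(p_r)\,dr
\]
is a continuous local martingale with quadratic variation $2\Sigma_T(\omega,\omega)$ at time $T$. The same is true of the process $\widehat M_t$ built from the reversed path $(p_{T-t})$. The drift terms cancel in the identity
\[
2\big(v_\omega(p_T)-v_\omega(p_t)\big)=M_T-M_t-\widehat M_{T-t}\:.
\]
Stop each martingale when its quadratic variation reaches $2\eta$, and apply Doob's inequality. This gives
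\[
\Pb_\mu\Big(\Sigma_T(\omega,\omega)<\eta\:,\ \sup_{t\leq T}|v_\omega(p_t)-v_\omega(p_T)|>\eta^{1/4}\Big)\leq C\eta^{1/2}\:.
\]
Put $Z=Y_T-Tv(p_T)$. By Lemma~\ref{basic}(a), $\Ex_\mu|Z|\leq C$, so $\Pb_\mu(|Z|>\eta^{-2s})\leq C\eta^{2s}$. Conditionally on $p_0\in B$, the event
\begin{equation}\label{event}
|\omega\cdot Z|\leq T\eta^{1/4}\:,\qquad|Z|\leq\eta^{-2s}
\end{equation}
therefore has probability at least $3/4-C\eta^{1/2-s}-C\eta^s$. This is at least $1/2$ for small $\eta$.

Let $\Omega\subset\T^N$ be the projection of the slab $\{|x|\leq1,\ |\omega\cdot x|\leq\eta^{1/4}\}$, and let $h$ be the normalized indicator function of $\Omega\times B$. Then
\[
\D[h]\leq(s+\tfrac14)\log(1/\eta)+C\leq\tfrac12\log(1/\eta)+C\:.
\]
Let $\Omega'$ be the projection of $\{|x|\leq1+\eta^{-2s},\ |\omega\cdot x|\leq(1+T)\eta^{1/4}\}$. Its measure is at most $C\eta^{1/4-2s(N-1)}\leq C\eta^{1/8}$. If $(X_0,p_0)$ has density $h$, then $X_0+Y_T-Tv(p_T)\in\Omega'$ on the event~\eqref{event}. So $S_Th$ gives mass at least $1/2$ to the set $\{(x,p):x-Tv(p)\in\Omega'\}$, which has the same measure as $\Omega'$.

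By Jensen's inequality, a probability density that gives mass $\pi$ to a set of measure $\nu$ has entropy at least
\begin{equation}\label{twopoint}
\pi\log(1/\nu)-\log2\:.
\end{equation}
Hence $\D[S_Th]\geq\frac1{16}\log(1/\eta)-C$. For small $\eta$ this contradicts $\D[S_Th]\leq\D[h]/16$.\qed

\appendix
\section{Appendix: Comparison with Calogero's assumptions}\label{appA}

We show that the hypotheses of~\cite[Theorem~1]{Cal} imply Assumption~\ref{integr}. There $v$ is of class $C^3$, and~\eqref{LSIxp} is assumed, so~\eqref{LSIp} holds. Assumptions~1, 4 and~5 of that paper provide a constant $K$ such that the tensor $\widetilde{\Ric}=\Ric-\nabla^2\log u$ satisfies $0\leq\widetilde{\Ric}\leq Kg$, and
\[
|\nabla^2v_\omega|+|\operatorname{div}\nabla^2v_\omega|+|\nabla^2v_\omega(W,\cdot)|\leq K|\nabla v_\omega|\:.
\]
The commutation formula
\[
\nabla Lv_\omega=\operatorname{div}\nabla^2v_\omega+\nabla^2v_\omega(W,\cdot)-\widetilde{\Ric}(\nabla v_\omega,\cdot)
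\]
then gives $|\nabla Lv_\omega|\leq2K|\nabla v_\omega|$. Let $d$ be the distance from a fixed point of $\M$. Along minimizing geodesics, Gr\"onwall's inequality yields $|\nabla v_\omega|\leq Ce^{Kd}$, and one more integration yields $|Lv_\omega|\leq Ce^{Kd}$. By (F4), both functions belong to $L^q(\mu)$ for every $q<\infty$.

\section{Appendix: The integrability assumption cannot be omitted}\label{appB}

Let $N=1$ and $\M=\R$, with the Euclidean metric and the standard Gaussian measure $\mu$. Let $v$ be a smooth function such that
\[
v'(p)=e^{-p^2}\cos\chi(p)\:,\qquad\chi(p)=\int_0^pe^{\cosh r}\,dr\:.
\]
\begin{Proposition}
For this model,~\eqref{LSIxp} holds, but~\eqref{decayI} fails for every $C,\lambda>0$.
\end{Proposition}
\begin{proof}
On $p>0$, the substitution $y=\chi(p)$ turns $\int|v'|^{-1/4}d\mu$ into the integral of $|\cos y|^{-1/4}$ against a bounded, decreasing, integrable weight. This is finite, and $v'$ is even. So~\eqref{negmom} holds, and Proposition~\ref{equiv} gives~\eqref{LSIxp}. On the other hand, by the second mean value theorem, $v$ has a limit $v_\infty$ at $+\infty$ and
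\begin{equation}\label{flat}
|v(p)-v_\infty|\leq2e^{-\cosh p}\qquad(p\geq0)\:.
\end{equation}

For large $R$ put $r=e^{-R^2/5}$ and
\[
h_R(x,p)=e^{Rp-R^2/2}\,\psi(x)\:,\qquad\psi(x)\propto\exp(r^{-2}\cos x)\:,\qquad\int\psi\,dx=1\:.
\]
An integration by parts shows that $\int\psi'^2/\psi\,dx\leq r^{-2}$. Hence
\[
\I_{pp}[h_R]=R^2\:,\qquad
\I_{xx}[h_R]\leq r^{-2}\int e^{-2p^2}e^{Rp-R^2/2}\,d\mu=\frac{r^{-2}e^{-2R^2/5}}{\sqrt5}\leq1\:.
\]
Fix $t>0$ and let $(X_0,p_0)$ have density $h_R$. The process $p_s-Re^{-s}$ is a stationary Ornstein-Uhlenbeck process. So, with probability tending to one as $R\to\infty$, we have $|X_0|\leq\sqrt r$ and $p_s\geq Re^{-t}/2$ for all $s\leq t$. On this event,~\eqref{flat} gives $|Y_t-tv_\infty|\leq\sqrt r$ when $R$ is large. Thus $S_th_R$ gives mass $1-o(1)$ to a set of measure at most $C\sqrt r$. By~\eqref{twopoint},
\[
\liminf_{R\to\infty}\frac{\D[S_th_R]}{\I_{xx}[h_R]+\I_{pp}[h_R]}\geq\frac1{10}\qquad\text{for every }t>0\:,
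\]
which is incompatible with~\eqref{decayI}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.~A.~Alc\'antara F\'elix, S.~Calogero: Newtonian limit and trend to equilibrium for the relativistic Fokker-Planck equation. arXiv:1107.5140.

\bibitem{Angst} J.~Angst: Trends to equilibrium for a class of relativistic diffusions. arXiv:1106.5867.

\bibitem{AE} A.~Arnold, J.~Erb: Sharp entropy decay for hypocoercive and non-symmetric Fokker-Planck equations with linear drift. arXiv:1409.5425.

\bibitem{AT} A.~Arnold, G.~Toshpulatov: Trend to equilibrium and hypoelliptic regularity for the relativistic Fokker-Planck equation. arXiv:2406.15139.

\bibitem{BE} D.~Bakry, M.~Emery: Diffusions hypercontractives. Lecture Notes in Math. 1123, Springer (1985), 177--206.

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux: \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer (2014).

\bibitem{Bau} F.~Baudoin: Bakry-\'Emery meet Villani. arXiv:1308.4938.

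\bibitem{BT} F.~Baudoin, C.~Tardif: Hypocoercive estimates on foliations and velocity spherical Brownian motion. arXiv:1604.06813.

\bibitem{Cal} S.~Calogero: Exponential convergence to equilibrium for kinetic Fokker-Planck equations. Comm. Partial Differential Equations 37 (2012); arXiv:1009.5086.

\bibitem{CGMZ} P.~Cattiaux, A.~Guillin, P.~Monmarch\'e, C.~Zhang: Entropic multipliers method for Langevin diffusion and weighted log Sobolev inequalities. J. Funct. Anal. 277 (2019).

\bibitem{CGWW} P.~Cattiaux, A.~Guillin, F.-Y.~Wang, L.~Wu: Lyapunov conditions for super Poincar\'e inequalities. J. Funct. Anal. 256 (2009).

\bibitem{DMS} J.~Dolbeault, C.~Mouhot, C.~Schmeiser: Hypocoercivity for linear kinetic equations conserving mass. Trans. Amer. Math. Soc. 367 (2015).

\bibitem{HN} F.~H\'erau, F.~Nier: Isotropic hypoellipticity and trend to equilibrium for the Fokker-Planck equation with a high-degree potential. Arch. Ration. Mech. Anal. 171 (2004).

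\bibitem{LL} B.~Li, J.~Lu: Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083.

\bibitem{LMM} A.~Loher, C.~Mooney, C.~Mouhot: D\"oblin--Fourier cancellation and kinetic Aleksandrov estimates. arXiv:2610.03083.

\bibitem{Lu} J.~Lu: A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.

\bibitem{LZ} T.~J.~Lyons, W.~Zheng: A crossing estimate for the canonical process on a Dirichlet space and a tightness result. Ast\'erisque 157--158 (1988).

\bibitem{MM} S.~Mischler, C.~Mouhot: Exponential stability of slowly decaying solutions to the kinetic Fokker-Planck equation. arXiv:1412.7487.

\bibitem{Morgan} F.~Morgan: Manifolds with density. Notices Amer. Math. Soc. 52 (2005).

\bibitem{Salez} J.~Salez: Hyper-contractivity and entropy decay in discrete time. arXiv:2602.17305.

\bibitem{hypo} C.~Villani: Hypocoercivity. Mem. Amer. Math. Soc. 202 (2009).

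\bibitem{Vil26} C.~Villani: On the kinetic Fokker--Planck equation in curved geometry. arXiv:2608.14904.

\bibitem{Wang} F.-Y.~Wang: Hypercontractivity for stochastic Hamiltonian systems. arXiv:1409.1995.

\end{thebibliography}

\end{document}
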